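\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\title[A Short Proof of Universality of Rational Canonical Forms]
{A Short Proof of Universality of Rational Canonical Forms at the Sharp Threshold}
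\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_n\in\Mat_n(\F_p)$ have independent $\alpha_n$-balanced entries, where
$n\alpha_n-\log n\to+\infty$. Shen \cite{Shen} proved that the primary
partitions of $A_n$ at finitely many fixed irreducible polynomials converge to
independent Cohen-Lenstra partitions. We give a short, self-contained proof of
this theorem.

We dominate the Fourier transform of $A_n$ by that of a lazy symmetrized matrix
$B$. The error in a surjection moment is then at most $o(1)$ times a moment of
$\#\ker B$, and that moment is at most a constant plus the same error. The only
sharp estimate needed is a union bound over sparse vectors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Main results}

Fix a prime $p$ and put $R:=\F_p[t]$. A matrix $A\in\Mat_n(\F_p)$ makes $\F_p^n$
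a finite $R$-module, with $t$ acting as $A$. For a monic irreducible $F\in R$,
the $F$-primary component of this module is isomorphic to
$\bigoplus_{j\ge1}R/(F^{\lambda_j})$ for exactly one partition
$\lambda=\lambda^{(F)}(A)$, possibly the zero partition. These \emph{primary
partitions} encode the rational canonical form of $A$. We write
$\Aut_F(\lambda)$ for the automorphism group of the module
$\bigoplus_{j\ge1}R/(F^{\lambda_j})$.

Call a random matrix over $\F_p$ \emph{$\alpha$-balanced} if its entries are
independent and no entry takes any one value with probability greater than
$1-\alpha$. Different entries may have different laws. The purpose of this paper
is to give a simpler proof of the following theorem.

\begin{theorem}[{Shen \cite[Theorem 1.1]{Shen}}]\label{thm:main}
Let $A_n\in\Mat_n(\F_p)$ be $\alpha_n$-balanced, where $\alpha_n>0$ and
\begin{equation}\label{eq:threshold}
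  n\alpha_n-\log n\longrightarrow+\infty.
\end{equation}
Fix distinct monic irreducible polynomials $F_1,\ldots,F_r\in R$ and partitions
$\lambda^{(1)},\ldots,\lambda^{(r)}$. Then
\[
  \lim_{n\to\infty}\P\bigl(\lambda^{(F_a)}(A_n)=\lambda^{(a)},\ 1\le a\le r\bigr)
  =\prod_{a=1}^r\frac{1}{\#\Aut_{F_a}(\lambda^{(a)})}
   \prod_{\ell=1}^\infty\bigl(1-p^{-\ell\deg F_a}\bigr).
\]
\end{theorem}

Condition \eqref{eq:threshold} is sharp: at $\alpha_n=(\log n+C)/n$, the zero
rows of a Bernoulli matrix already change the limit for $F=t$; see
\cite{Lee,Shen}.

\subsection{Relation to previous work and proof strategy}

The limiting measures go back to the study of uniform matrices; see Fulman
\cite{Fulman}. Wood \cite{Wood} proved universality for cokernels by computing
surjection moments with Fourier analysis, and Cheong-Yu \cite{CY} treated
cokernels of polynomials in a random matrix. For ordinary cokernels, Nguyen-Wood
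\cite{NW} reached $n\alpha_n/\log n\to\infty$. Lee \cite{Lee} reached
$\alpha_n=c\log n/n$ with $c>1$ over $\F_p$, and Jung-Lee-Yu \cite{JLY} did so
over $\Z_p$.

The closest work is Shen \cite{Shen}, which refines Lee's method. That proof
reduces to two-point entry laws and separates small supports from large ones. It
divides the large supports into three cases according to their popular values,
and the last case needs a two-block estimate and a double sum over exceptional
sets \cite[Lemmas 3.5--3.14]{Shen}. Shen \cite{Shen2} later generalized this
Fourier analysis to $\Z_p$, again using the two-point reduction and the averaged
damping estimate of \cite{Shen}.

We keep the outer frame of \cite{Shen}: we show by Fourier inversion that all
surjection moments tend to $1$, and then recover the distribution. The Fourier
error, a sum over nonzero matrices $M$ of bounded rank, is estimated in a
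different way.
\begin{enumerate}
\item We bound the Fourier transform of $A_n$ by the nonnegative Fourier
transform of an auxiliary random matrix $B$. The resulting error $\mathcal E_n$
equals $\E Z^m$ up to a bounded term, where $Z:=\#\ker B$.
\item A nonzero $M$ is dense, or has a sparse nonzero row or column. Dense
matrices contribute $o(1)$. A sparse row or column corresponds to a sparse null
vector of $B$ or $B^\tp$.
\item Sparse null vectors are rare, even after weighting by $Z^m$, because
deleting $s$ rows of $B$ multiplies $Z$ by at most $p^s$.
\end{enumerate}
Together these give $\mathcal E_n\le o(1)(1+\mathcal E_n)$, so
$\mathcal E_n\to0$. No two-point reduction, popular values, entropy counts or
two-block estimates are needed.

Several ingredients are borrowed. Comparison with a lazy symmetric variable comes
from Hal\'asz \cite{Halasz} and Kahn-Koml\'os-Szemer\'edi \cite{KKS}; see Maples
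\cite{Maples} for finite fields and \cite[Lemma V.1]{CJMS} for the form used
here. Union bounds over sparse null vectors are classical \cite{BKW}, and
Lemma~\ref{lem:sparse} is a probabilistic counterpart of
\cite[Lemmas 3.5 and 3.7]{Shen}. The bound for dense $M$ is the argument of
\cite[Proposition 2.6]{Lee}, and the count in \eqref{eq:moment-bound} also
appears in \cite[Section 3]{JLY}. To our knowledge, the new point is the
self-bounding argument (1)--(3).

The passage from moments to probabilities is a special case of the work of Sawin
\cite{Sawin} and Sawin-Wood \cite{SW}, which \cite{Shen} quotes. We prove the
case we need by their inclusion-exclusion method. Thus the paper relies only on
basic module theory and one identity of Euler.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains two counting lemmas.
Section~\ref{sec:moments} proves the moment estimate and does not use them. In
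Section~\ref{sec:limit} we combine the lemmas with that estimate to obtain
Theorem~\ref{thm:main}.

\subsection{AI statement}

The proofs and the text of this paper were produced by an AI model. They have
not been refereed.

\section{Preliminaries}\label{sec:prelim}

Modules and maps between them are over $R$, and $\Sur(X,G)$ is the set of
surjections $X\to G$. The two lemmas below serve only to recover probabilities
from moments.

\begin{lemma}[Counting extensions]\label{lem:ext}
Let $H,S$ be finite modules and put $h:=\#\Hom(H,S)$. There are finite modules
$G_1,\ldots,G_h$ such that, for every finite module $X$,
\[
  \sum_{\pi\in\Sur(X,H)}\#\Sur(\ker\pi,S)=\frac1h\sum_{e=1}^h\#\Sur(X,G_e).
\]
\end{lemma}

\begin{proof}
Since $H$ is a sum of cyclic torsion modules, it has a resolution
$0\to R^u\to R^u\to H\to0$. This gives an exact sequence
$0\to\Hom(H,S)\to S^u\to S^u\to\Ext^1(H,S)\to0$, so $\#\Ext^1(H,S)=h$. Choose
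representatives $0\to S\to G_e\xrightarrow{\rho_e}H\to0$ of the $h$ extension
classes.

Each $\sigma\in\Sur(X,G_e)$ yields a pair of surjections
$\pi:=\rho_e\sigma\colon X\to H$ and
$\varphi:=\sigma|_{\ker\pi}\colon\ker\pi\to S$. Conversely, a pair
$(\pi,\varphi)$ makes $X/\ker\varphi$ an extension of $H$ by $S$, and the
$\sigma$ yielding this pair correspond to the equivalences of that extension with
one of the $G_e$. Exactly one $e$ admits an equivalence. It admits $h$ of them,
since the self-equivalences of $G_e$ are the maps $1+f\rho_e$ with
$f\in\Hom(H,S)$. So every pair arises exactly $h$ times.
\end{proof}

For $q>1$ and $k\ge0$, put $b_k(q):=\prod_{i=1}^k(q^i-1)^{-1}$. Then
$\sum_k b_k(q)<\infty$, and Euler's identity \cite[Corollary 2.2]{Andrews} reads
\begin{equation}\label{eq:euler}
  \sum_{k=0}^\infty(-1)^kb_k(q)=\prod_{\ell=1}^\infty(1-q^{-\ell}).
\end{equation}

\begin{lemma}[Inclusion-exclusion]\label{lem:bonferroni}
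Let $d\ge0$ be an integer and put
$\tau_k:=b_k(q)\prod_{i=0}^{k-1}(q^d-q^i)\ge0$. For every $N\ge1$,
\[
  \Bigl|\one_{d=0}-\sum_{k=0}^{N-1}(-1)^k\tau_k\Bigr|\le\tau_N.
\]
\end{lemma}

\begin{proof}
Induction on $N\ge0$ gives
$\sum_{k=0}^N(-1)^k\tau_k=(-1)^Nb_N(q)\prod_{i=1}^N(q^d-q^i)$. For $d=0$ this is
$1$. For $d\ge1$ it is zero or has sign $(-1)^N$. In both cases $\one_{d=0}$ lies
between any two consecutive partial sums.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

From now on $A_n$ is as in Theorem~\ref{thm:main}, and $X_n$ is the module
$\F_p^n$ with $t$ acting as $A_n$. Replacing $\alpha_n$ by
$\min\{\alpha_n,n^{-1/2}\}$ preserves the hypotheses, so we assume
$\alpha_n\le n^{-1/2}$. Put
\[
  \beta:=\alpha_n(1-\alpha_n),\qquad L:=n\beta.
\]
Then $L\ge n\alpha_n-1$, so $L-\log n\to+\infty$.

\subsection{Sharp surjection moments}\label{sec:moments}

\begin{theorem}[Surjection moments; {\cite[Theorem 3.3]{Shen}}]\label{thm:moments}
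For every finite module $G$, we have $\E\#\Sur(X_n,G)\to1$ as $n\to\infty$.
\end{theorem}

We first define the auxiliary matrix. Let $A_n'$ be an independent copy of $A_n$
and put $D:=A_n-A_n'$. Let $\varepsilon_{ij}$ be uniform on $\{0,1\}$,
independent of each other and of $A_n,A_n'$. Define $B\in\Mat_n(\F_p)$ by
\[
  B_{ij}:=\varepsilon_{ij}D_{ij}.
\]
The entries of $B$ are independent, and
\begin{equation}\label{eq:D}
  \P(D_{ij}\ne0)\ge2\beta.
\end{equation}
Indeed, let $\rho\le1-\alpha_n$ be the largest atom of $(A_n)_{ij}$. If
$\rho\le1/2$, then $\P(D_{ij}\ne0)\ge1-\rho\ge1/2\ge2\beta$. Otherwise
$\P(D_{ij}\ne0)\ge2\rho(1-\rho)\ge2\beta$.

Write $\psi(x):=e^{2\pi ix/p}$ and
$\langle M,M'\rangle:=\sum_{i,j}M_{ij}M'_{ij}$. Since $(1+y^2)/2\ge y$, every
$M\in\Mat_n(\F_p)$ satisfies
\begin{equation}\label{eq:domination}
  \Phi(M):=\E\psi(\langle B,M\rangle)
  =\prod_{i,j}\frac{1+\bigl|\E\psi\bigl((A_n)_{ij}M_{ij}\bigr)\bigr|^2}{2}
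  \ge\bigl|\E\psi(\langle A_n,M\rangle)\bigr|.
\end{equation}
Fix $m\ge1$. The letters $U,V$ will always range over $m\times n$ matrices over
$\F_p$. Note that $\langle UM,V\rangle=\langle M,U^\tp V\rangle$.

\begin{prop}[Fourier estimate]\label{prop:fourier}
As $n\to\infty$,
\[
  \mathcal E_n:=p^{-mn}\sum_{U,V:\ U^\tp V\ne0}\Phi(U^\tp V)\longrightarrow0.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:moments}, assuming
Proposition~\ref{prop:fourier}]
We may assume $G\ne0$. Identify $G$ with $\F_p^m$, with $t$ acting as a matrix
$T$. A surjection $X_n\to G$ is a matrix $U$ of rank $m$ with $UA_n=TU$. By
Fourier inversion,
\[
  \E\#\Sur(X_n,G)=p^{-mn}\sum_{\rank U=m}\ \sum_V
  \psi(-\langle TU,V\rangle)\,\E\psi(\langle A_n,U^\tp V\rangle).
\]
The terms with $V=0$ add up to $\prod_{i=0}^{m-1}(1-p^{i-n})$, which tends to
$1$. In every other term $U^\tp V\ne0$, because $U^\tp$ is injective. By
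\eqref{eq:domination}, the sum of those terms has modulus at most $\mathcal E_n$.
\end{proof}

\subsubsection{Sparse null vectors}

Let $|v|$ be the number of nonzero coordinates of $v\in\F_p^n$. Given $\delta>0$,
call $v$ \emph{sparse} if $1\le|v|\le\delta n$. The next lemma is the only step
that uses the full strength of \eqref{eq:threshold}.

\begin{lemma}[Union bound for sparse vectors]\label{lem:sparse}
There is $\delta\in(0,1)$, depending only on $p$ and $m$, such that
\[
  \eta_n:=\sum_{v\text{ sparse}}p^{m|v|}
  \bigl(\P(v^\tp B=0)+\P(Bv=0)\bigr)\longrightarrow0.
\]
\end{lemma}

\begin{proof}
By transposition it is enough to treat $\P(v^\tp B=0)$. Let $|v|=s\ge1$, and
consider a coordinate $(v^\tp B)_j=\sum_i\varepsilon_{ij}v_iD_{ij}$. If
$v_iD_{ij}\ne0$ for some $i$, flipping $\varepsilon_{ij}$ changes this sum. So,
given such a $D$, the sum vanishes with probability at most $1/2$. By
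\eqref{eq:D}, the probability that there is no such $i$ is at most
$(1-2\beta)^s\le(1+2\beta s)^{-1}$. The columns of $B$ are independent, so with
$u:=s/n$ we get
\[
  \P(v^\tp B=0)\le\Bigl(\frac12+\frac1{2(1+2\beta s)}\Bigr)^n
  =\Bigl(1-\frac{\beta s}{1+2\beta s}\Bigr)^n
  \le\exp\Bigl(-\frac{sL}{1+2Lu}\Bigr).
\]
At most $\binom ns p^s\le(ep/u)^s$ vectors have $|v|=s$. Together they contribute
at most $\theta_{n,s}^s$, where
\[
  \theta_{n,s}:=\frac Cu\exp\Bigl(-\frac L{1+2Lu}\Bigr),\qquad C:=ep^{m+1}.
\]
If $L\sqrt u\le1$, then $L/(1+2Lu)\ge L-2L^2u\ge L-2$. If $L\sqrt u>1$, then
$(1+2Lu)/L\le3\sqrt u$, as $u\le1$. Using $1/u\le n$ in the first case, we obtain
\[
  \theta_{n,s}\le\max\bigl\{Cne^{2-L},\ Cu^{-1}e^{-1/(3\sqrt u)}\bigr\}.
\]
The first quantity tends to $0$ as $n\to\infty$, and the second tends to $0$ as
$u\to0$. Choose $\delta$ so that the second is at most $1/2$ for $0<u\le\delta$.
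For large $n$ we then have $\theta_{n,s}\le1/2$ for all $1\le s\le\delta n$,
while $\theta_{n,s}\to0$ for each fixed $s$. Hence
$\sum_{1\le s\le\delta n}\theta_{n,s}^s\to0$ by dominated convergence.
\end{proof}

\subsubsection{The self-bounding argument}

Fix $\delta$ as in Lemma~\ref{lem:sparse}, and put $Z:=p^{n-\rank B}$. As $B$ is
square, $Z$ is the size of both its left kernel and its right kernel.

\begin{proof}[Proof of Proposition~\ref{prop:fourier}]
Orthogonality of characters gives, for every $U$,
\begin{equation}\label{eq:kernel}
  p^{-mn}\sum_V\Phi(U^\tp V)=\P(UB=0).
\end{equation}
Exactly $Z^m$ matrices $U$ satisfy $UB=0$, so summing over $U$ yields
\begin{equation}\label{eq:moment-bound}
  \E Z^m=\mathcal E_n+p^{-mn}\#\{(U,V):U^\tp V=0\}\le\mathcal E_n+c_m,
\end{equation}
where $c_m$ is the number of subspaces of $\F_p^m$. For the inequality, note that
if $U^\tp V=0$, then for some subspace $W$ the columns of $U$ lie in $W$ and
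those of $V$ lie in $W^\perp$. Each $W$ accounts for
$|W|^n|W^\perp|^n=p^{mn}$ pairs.

We now bound $\mathcal E_n$ in terms of $\E Z^m$. Let $M:=U^\tp V\ne0$.

\smallskip
\emph{Terms in which $M$ has no sparse row or column.} A nonzero column of $M$
has more than $\delta n$ nonzero entries, and each lies in a row with more than
$\delta n$ nonzero entries. So $M$ has at least $\delta^2n^2$ nonzero entries.
Put $c:=1-\cos(2\pi/p)>0$. By \eqref{eq:D} we have $\P(B_{ij}\ne0)\ge\beta$, so
when $M_{ij}\ne0$ the corresponding factor in \eqref{eq:domination} is
\[
  \E\cos(2\pi B_{ij}M_{ij}/p)\le1-c\beta.
\]
All factors lie in $[0,1]$, so $\Phi(M)\le\exp(-c\delta^2nL)$. There are
$p^{2mn}$ pairs $(U,V)$, and $L\to\infty$. These terms therefore contribute at
most $p^{mn}\exp(-c\delta^2nL)=o(1)$.

\smallskip
\emph{Terms in which $M$ has a sparse column or row.} A column $v$ of $M$ lies in
$\im U^\tp$, and for such $v$ the equation $UB=0$ implies $v^\tp B=0$. Since
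$\Phi\ge0$, we may enlarge the sum to all $V$ and apply \eqref{eq:kernel}. The
terms with a sparse column thus contribute at most
\[
  \sum_{v\text{ sparse}}\ \sum_{U:\ v\in\im U^\tp}\P(UB=0)
  \le\sum_{v\text{ sparse}}\E\bigl[Z^m\one_{v^\tp B=0}\bigr].
\]
Fix $v$, delete from $B$ the rows indexed by the support of $v$, and let $Z_v$ be
the size of the right kernel of what remains. Then $Z\le Z_v\le p^{|v|}Z$.
Moreover, $Z_v$ is independent of $v^\tp B$, which involves only the deleted
rows. Hence
\[
  \E\bigl[Z^m\one_{v^\tp B=0}\bigr]\le\P(v^\tp B=0)\,\E Z_v^m
  \le p^{m|v|}\,\P(v^\tp B=0)\,\E Z^m.
\]
Sparse rows are handled by transposing $B$ and exchanging $U$ with $V$. This
leaves $Z$ unchanged and replaces $\P(v^\tp B=0)$ by $\P(Bv=0)$. Sparse columns
and rows together contribute at most $\eta_n\E Z^m$.

\smallskip
Adding the two contributions and using \eqref{eq:moment-bound}, we find
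\[
  \mathcal E_n\le o(1)+\eta_n(\mathcal E_n+c_m).
\]
Since $\mathcal E_n$ is finite and $\eta_n\to0$, it follows that
$\mathcal E_n\to0$.
\end{proof}

\subsection{Proof of the limiting rational canonical form}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $K_a:=R/(F_a)$, $q_a:=p^{\deg F_a}$ and
\[
  H:=\bigoplus_{a=1}^r\bigoplus_{j\ge1}R\big/\bigl(F_a^{\lambda^{(a)}_j}\bigr).
\]
Write $X_n=X_n'\oplus X_n''$, where $X_n'$ is the sum of the primary components
at $F_1,\ldots,F_r$ and $X_n''$ is the sum of the others. The event in the
theorem is $\{X_n'\cong H\}$.

For $\pi\in\Sur(X_n,H)$, let $d_a(\pi):=\dim_{K_a}(\ker\pi/F_a\ker\pi)$. Every
such $\pi$ kills $X_n''$, and all the $d_a(\pi)$ vanish exactly when $\pi$ is
injective on $X_n'$. Therefore
\begin{equation}\label{eq:indicator}
  \#\Aut(H)\,\one_{X_n'\cong H}
  =\sum_{\pi\in\Sur(X_n,H)}\prod_{a=1}^r\one_{d_a(\pi)=0}.
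\end{equation}
For $\bk=(k_1,\ldots,k_r)\in\Z_{\ge0}^r$, put $|\bk|:=\sum_ak_a$,
$b_\bk:=\prod_ab_{k_a}(q_a)$ and $S_\bk:=\bigoplus_aK_a^{k_a}$. Counting
surjective linear maps over each field $K_a$ gives
\[
  \#\Sur(\ker\pi,S_\bk)=\prod_{a=1}^r\prod_{i=0}^{k_a-1}
  \bigl(q_a^{d_a(\pi)}-q_a^i\bigr).
\]
Fix $N\ge1$. By Lemma~\ref{lem:bonferroni}, each $\one_{d_a(\pi)=0}$ is an
alternating sum of $N$ terms plus a remainder bounded by the next term.
Multiplying these $r$ expressions, we get
\[
  \Bigl|\prod_{a=1}^r\one_{d_a(\pi)=0}
  -\sum_{\max_ak_a<N}(-1)^{|\bk|}b_\bk\,\#\Sur(\ker\pi,S_\bk)\Bigr|
  \le\sum_{\max_ak_a=N}b_\bk\,\#\Sur(\ker\pi,S_\bk).
\]
Now sum over $\pi$ and take expectations. For each fixed $\bk$,
Lemma~\ref{lem:ext} and Theorem~\ref{thm:moments} show that
$\E\sum_\pi\#\Sur(\ker\pi,S_\bk)\to1$. With \eqref{eq:indicator}, this gives
\[
  \limsup_{n\to\infty}\Bigl|\#\Aut(H)\,\P(X_n'\cong H)
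  -\sum_{\max_ak_a<N}(-1)^{|\bk|}b_\bk\Bigr|\le\sum_{\max_ak_a=N}b_\bk.
\]
The right side tends to $0$ as $N\to\infty$, because $\sum_\bk b_\bk<\infty$. By
\eqref{eq:euler}, we conclude that
\[
  \lim_{n\to\infty}\P(X_n'\cong H)
  =\frac1{\#\Aut(H)}\prod_{a=1}^r\prod_{\ell=1}^\infty(1-q_a^{-\ell}).
\]
Automorphisms preserve primary components, so
$\#\Aut(H)=\prod_a\#\Aut_{F_a}(\lambda^{(a)})$, and the theorem follows.
\end{proof}

\end{document}
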